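# A short proof of the classification of equitable partitions of Latin-square graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey, Cameron, Gavrilyuk and Goryainov classified the equitable partitions of a Latin-square graph whose quotient matrix does not have the eigenvalue $-3$. We give a short, self-contained proof. Count the cells of a part on each row, column and letter, and reduce the counts modulo the order $n$ of the square. The residues are evenly distributed on cosets of one subgroup of $\mathbb Z_n$, and two inequalities then identify the part.

## 1. The theorem

Let $\Omega$ be the set of cells of a Latin square of order $n$. A *line* is a row, a column or a letter, regarded as a set of $n$ cells. The lines form three *parallel classes*, and two lines from different classes meet in exactly one cell. The *Latin-square graph* has vertex set $\Omega$, and distinct cells are adjacent when they lie on a common line. It is connected and regular of valency $3(n-1)$.

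A partition $\{\Delta_1,\dots,\Delta_r\}$ of $\Omega$ is *equitable* if, for all $p,q$, every cell of $\Delta_p$ has the same number $m_{pq}$ of neighbours in $\Delta_q$. It is *$(n-3)$-equitable* if, in addition, every eigenvalue of the *quotient matrix* $(m_{pq})$, apart from the simple eigenvalue $3(n-1)$, equals $n-3$.

The *corner set* in the Cayley table of $\mathbb Z_t$ consists of the cells $(u,v)\in\{0,\dots,t-1\}^2$ with $u+v<t-1$. An *$s$-fold inflation* of this table replaces each occurrence of each letter $w$ by an arbitrary Latin square of order $s$ on an alphabet $\mathcal A_w$, the alphabets being disjoint. The corner set then becomes a union of $s\times s$ blocks. As in [1], rows, columns and letters may be relabelled.

To spell this out, let $n=st$. Call a labelling of the lines by $0,\dots,t-1$ *balanced* if each label occurs $s$ times in each parallel class. A set $S\subseteq\Omega$ is an *inflated corner* if, for some balanced labelling, the labels $u,v,w$ of the row, column and letter through each cell $\omega$ satisfy

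$$
w\equiv u+v \pmod t,\qquad\text{and}\qquad \omega\in S\iff u+v<t-1. \tag{1}
$$

We allow $t=1$, which gives the empty set.

**Theorem** (Bailey, Cameron, Gavrilyuk and Goryainov [1, Theorems 5.4 and 5.5]). *A partition of $\Omega$ is $(n-3)$-equitable if and only if each part is a disjoint union of rows, columns, letters and inflated corners. At most one inflated corner is needed in each part.*

### Previous work

Gavrilyuk and Goryainov first treated Cayley tables of elementary abelian $2$-groups (see [1, §1]). The general theorem was proved in [1], and I know of no other proof.

That proof reduces to a set containing no line, and finds its largest intersection with a line by an extremal argument. It then constructs the blocks of the inflation one layer at a time, by a simultaneous induction on six statements that takes several pages [1, Lemma 5.6 to Theorem 5.8]. The cyclic group is recognised at the end. The converse uses separate quotient-matrix computations for corner sets and for inflations.

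### What is new

The new step is to reduce the intersection numbers modulo $n$. A stabiliser argument (Lemma 3) then produces the cyclic group, all the blocks and their equal sizes at once. This replaces both the extremal argument and the induction. We also describe inflated corners by one symmetric equation (Lemma 2), which makes the converse immediate.

From [1] we keep the counting identity (2) and the idea of removing lines. Both are justified below, and no result of [1] is assumed. Lemma 1 is standard linear algebra (compare [1, §2] and [2, §9.3]).

Lemma 3 is a multiset form of the folklore fact that finite non-empty sets with $|X+Y|=|X|=|Y|$ in an abelian group are cosets of one subgroup. The related link between modular dependencies among the lines of a Latin square and homomorphisms to cyclic groups appears in Moorhouse [3].

Section 2 is the whole proof. Section 3 gives two by-products that are not in [1].

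## 2. The proof

For $S\subseteq\Omega$, let $1_S$ be its indicator function. Let $\rho(\omega)$, $\kappa(\omega)$ and $\lambda(\omega)$ be the numbers of cells of $S$ in the row, column and letter through $\omega$. Call $S$ *perfect* if there is a constant $a$ such that

$$
\rho+\kappa+\lambda=a+n\,1_S\qquad\text{on }\Omega. \tag{2}
$$

The first two lemmas translate the definitions.

**Lemma 1.** *A partition is $(n-3)$-equitable if and only if all its parts are perfect.*

*Proof.* Let $A$ be the adjacency matrix and put $B=A-(n-3)I$. Counting neighbours gives $A1_S=\rho+\kappa+\lambda-3\cdot 1_S$. Hence $S$ is perfect exactly when $B1_S$ is constant.

Let $W$ be the real span of the indicators of the parts. It contains the constant function $\mathbf 1$, and all parts are perfect exactly when $BW\subseteq\langle\mathbf 1\rangle$. By definition, the partition is equitable exactly when $AW\subseteq W$, and the quotient matrix then represents $A$ on $W$.

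Either condition in the lemma therefore implies $AW\subseteq W$, so assume this. Since $A$ is symmetric, $W$ has a basis of eigenvectors that includes $\mathbf 1$. Any other vector of this basis is mapped by $B$ into $\langle\mathbf 1\rangle$ exactly when its eigenvalue is $n-3$. ∎

**Lemma 2.** *A set $S$ is an inflated corner if and only if there is a balanced labelling whose row, column and letter labels $i,j,k$ satisfy*

$$
i+j+k=t-1+t\,1_S\qquad\text{on }\Omega. \tag{3}
$$

*Proof.* Permute the labels by putting $i=t-1-u$, $j=t-1-v$ and $k=(w+1)\bmod t$. The congruence in (1) becomes $i+j+k\equiv-1\pmod t$. Since $0\le i+j+k\le 3t-3$, this says that $i+j+k$ is $t-1$ or $2t-1$. The second value occurs exactly when $i+j\ge t$, that is, when $u+v<t-1$. ∎

The next lemma is the key step. For the theorem we need only $G=\mathbb Z_n$.

**Lemma 3.** *Give each line a weight in an abelian group $G$, so that the weights of the three lines through a cell always have the same sum $a$. Then $G$ has a finite subgroup $H$ such that, in each parallel class, the weights run through a coset of $H$, taking each value equally often.*

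*Proof.* Let $X$, $Y$ and $Z$ be the multisets of row, column and letter weights. A row meets each column and each letter once, and similarly for a column. Reading along a row of weight $x$, and down a column of weight $y$, gives the multiset equalities

$$
x+Y=a-Z=X+y.
$$

Thus $X$, $Y$ and $-Z$ are translates of one another, and so have the same stabiliser $H\le G$ under translation.

If $x,x'\in X$, then $x+Y=x'+Y$, so $x-x'\in H$. Hence $X$ lies in a single coset of $H$. Being $H$-invariant, it contains all elements of that coset equally often. The same follows for its translates $Y$ and $-Z$, and therefore for $Z$. ∎

**Proposition 4.** *A perfect set $S$ that contains no line is an inflated corner.*

*Proof.* Give each line $\ell$ the weight $|S\cap\ell|\bmod n$. By (2), Lemma 3 applies with $G=\mathbb Z_n$. Write $H=s\mathbb Z_n$, where $n=st$.

As $S$ contains no line, every count $|S\cap\ell|$ lies in $\{0,\dots,n-1\}$. So the counts in each parallel class are

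$$
b,\quad b+s,\quad\dots,\quad b+(t-1)s,
$$

each occurring $s$ times, where $b$ depends only on the class. Give the label $h$ to the lines with count $b+hs$. This labelling is balanced, and dividing (2) by $s$ gives

$$
i+j+k=m+t\,1_S
$$

for some constant $m$.

At a cell with $i=j=0$ we get $m\le k\le t-1$. A row with $i=t-1$ has a cell outside $S$, and there $m=i+j+k\ge t-1$. Hence $m=t-1$, which is (3). ∎

**Proof of the Theorem.** Every line is perfect, since for a line $\rho+\kappa+\lambda$ equals $n+2$ on it and $2$ off it.

Every inflated corner $S$ is perfect too. By (3), a cell lies in $S$ exactly when $i+j\ge t$, so a row with label $i$ contains $si$ cells of $S$. As (3) is symmetric in the three classes, we have $\rho=si$, $\kappa=sj$ and $\lambda=sk$. Multiplying (3) by $s$ now gives (2).

The function $\rho+\kappa+\lambda-n1_S$ depends linearly on $1_S$. So disjoint unions of lines and inflated corners are perfect, and removing a line contained in a perfect set leaves a perfect set.

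Conversely, given a perfect set, remove lines contained in it, one at a time, until it contains none. By Proposition 4, what remains is an inflated corner, possibly empty. Lemma 1 completes the proof. ∎

## 3. Two by-products

Nothing in this section is needed for the theorem.

### Counting the inflated corners

After relabelling, any Latin square is the multiplication table of a loop $Q$, that is, a quasigroup with an identity $e$.

**Corollary 5.** *Let $N_t$ be the number of surjective homomorphisms $Q\to\mathbb Z_t$. The number of non-empty inflated corners is $\sum_{t\ge2}t^2N_t$.*

*Proof.* An inflated corner determines its labelling in (3), because the largest line count is $n-s$ and a line with label $h$ has count $sh$. So we must count the balanced labellings with $t\ge2$ and

$$
i(x)+j(y)+k(xy)\equiv-1\pmod t\qquad(x,y\in Q).
$$

Setting one or both variables equal to $e$ shows that

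$$
i(x)-i(e)\equiv j(x)-j(e)\equiv k(e)-k(x)\pmod t.
$$

Call this common value $\chi(x)$. The congruence then says that $\chi(xy)=\chi(x)+\chi(y)$, and $\chi$ is surjective because $i$ is.

Conversely, a surjective homomorphism $\chi$ and any of the $t^2$ choices of $(i(e),j(e))$ determine exactly one labelling satisfying the congruence. This labelling is balanced by Lemma 3. ∎

### Latin hypercubes

A set of cells is perfect exactly when its indicator is a real linear combination of indicators of lines. One direction follows from (2), and the other holds because lines are perfect. In this form the classification extends to higher dimensions.

Let $\Omega\subseteq\{1,\dots,n\}^d$ be such that every assignment of values to any $d-1$ coordinates extends to exactly one element of $\Omega$. Latin squares are the case $d=3$. A *layer* is the set of elements of $\Omega$ with a given value in a given coordinate.

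**Proposition 6.** *Let $d\ge4$. Suppose that $S\subseteq\Omega$ is non-empty and contains no layer, and that $1_S$ is a real linear combination of indicators of layers. Then $d=4$, and there are maps $h_1,\dots,h_4\colon\{1,\dots,n\}\to\{0,1\}$, each taking both values equally often, with*

$$
h_1(x_1)+\dots+h_4(x_4)=1+2\cdot1_S(x)\qquad(x\in\Omega).
$$

*Proof.* Write $\sum_p g_p(x_p)=c+1_S(x)$, where $c$ is constant and each $g_p$ has minimum $0$. Any two coordinates are independent and uniform on $\Omega$. Hence the density of $S$ in the layer $x_p=v$ is $g_p(v)$ plus a term independent of $v$. These densities lie in $[0,1)$, so $g_p$ takes values in $[0,1)$.

Fixing all but three coordinates leaves a Latin square, to which Lemma 3 applies with $G=\mathbb R/\mathbb Z$. Each of the three cosets contains $0$, so all three equal $H$. Hence there is a single $t$ such that every $h_p=tg_p$ takes exactly the values $0,\dots,t-1$, equally often. With $m=tc$ we have

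$$
\sum_p h_p(x_p)=m+t\,1_S(x).
$$

An element with $h_1=\dots=h_{d-1}=0$ gives $m\le t-1$. An element outside $S$ with $h_1=t-1$ gives $m\ge t-1$. So $m=t-1$, and $t\ge2$ because $S$ is non-empty.

Finally, an element with $h_1=\dots=h_{d-1}=t-1$ gives $(d-1)(t-1)\le2t-1$, that is, $(d-3)(t-1)\le1$. Hence $d=4$ and $t=2$. ∎

The case $d=4$ does occur: take $\Omega$ to be the binary words of length $4$ and odd weight, and $S$ the words of weight $3$. For $d\ge5$, removing layers one at a time shows that every set whose indicator lies in the span of the layers is a union of parallel layers.
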